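\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\text{Tr}\,}
\newcommand{\re}{\text{Re}\,}
\newcommand{\im}{\text{Im}\,}
\newcommand{\artanh}{\text{artanh}\,}

\begin{document}

\title{Lateral Casimir force between corrugated parallel plates
to all orders in the corrugation amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the expansion of the lateral Casimir force in powers of the
corrugation amplitudes converges whenever the slopes are below unity and the
plates can slide without touching. A change of the expansion variable gives
a series that converges geometrically for any finite slope, up to contact.
For both series we bound the error at every order, with explicit constants
that do not depend on the material. The results hold for a scalar field with
$\delta$-function plates of any strength, for Dirichlet and Neumann plates,
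and for the electromagnetic field with perfect conductors or dispersive
media. They follow from a bound on the reflection matrix of a plate with
complex corrugation amplitude. For ideal plates we give a recursion for the
term of arbitrary order, evaluate the electromagnetic next-to-leading order,
and prove that the proximity force approximation is the long-wavelength
limit of the force. In the weak coupling limit every order is obtained in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

Vacuum fluctuations produce a sideways force between two corrugated
plates~\cite{Golestanian}. For perfect conductors it was calculated to
leading order in the corrugation amplitudes in~\cite{Emig}, and it was
measured in~\cite{Chen}. Experimental corrugations are not small. The values
quoted in~\cite{Gears} are an amplitude $h=60$~nm, a period $d=1.1~\mu$m and
separations $a=0.1$--$0.9~\mu$m, so that $k_0h\approx0.3$, with $k_0=2\pi/d$,
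and $h/a$ reaches $0.6$. The accuracy of leading-order perturbation theory and
of the proximity force approximation (PFA) in the experiments has been
disputed~\cite{Rodrigues,Comment}.

Cavero-Pel\'aez, Milton, Parashar and Shajesh~\cite{Gears} addressed this
question by calculating the next-to-leading order for a scalar field and
$\delta$-function plates. They could estimate the remaining error only at
weak coupling, by numerical comparison with an exact integral. They treated
the series as asymptotic for $k_0h\to0$, and left the error in the Dirichlet
case, and the electromagnetic calculation, open. The leading order has since
been found for dielectric slabs~\cite{Prelude}, and the fourth order for a
general Dirichlet surface facing a plane~\cite{Fosco4}. Gently curved surfaces
are described by the derivative expansion~\cite{DE,DE26}. Given gratings can be
treated numerically~\cite{Buscher,LM,Wagner}, and such calculations have been
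compared with experiment~\cite{Chiu}. To our knowledge, none of this work
proves that the amplitude expansion converges or bounds its remainder.

We do both here. Let $H<a$ be the sum of the two amplitudes, $s$ the largest
slope, and $\nu$ the number of polarizations. We construct a weighted sum
$F_N$ of the first $N$ perturbative orders, with weights depending only on $s$
and $N$, such that the exact lateral force per unit area obeys
\begin{equation}
|F-F_N|\le1.17\,\frac{\nu\pi^2}{480\,(a-\rho H)^4}\,
\frac{\chi^{N+1}}{\sqrt{1-\chi^2}},
\qquad \chi=\frac{\tanh(\pi s/4)}{\tanh(\pi s\rho/4)}<1,
\label{main}
\end{equation}
for every $\rho$ between $1$ and $a/H$. If $\rho s\le1$, the unweighted series
obeys the same bound with $\chi=1/\rho$.

The method combines ideas from two subjects. Lambrecht, Jaekel and
Reynaud~\cite{LJR} used passivity to bound the force between flat mirrors by
its ideal value; see also~\cite{Henkel}. In diffraction theory, Bruno and
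Reitich proved that the field scattered by a grating is analytic in the
grating height~\cite{BR1}, and used conformal changes of variable to improve
the series~\cite{BR2}. Coordinates that flatten the surface are also
standard~\cite{Chandezon,NR,Wagner}, and the threshold at unit slope is
familiar from the Cauchy integral on Lipschitz curves~\cite{CMM}. The Casimir
energy, however, requires control that is uniform in frequency and momentum.
The new step is to show that a plate remains passive when its amplitude is
continued into an explicit complex strip.

\section{Formalism}

\subsection{Statement of the problem}

We set $\hbar=c=1$ and work at zero temperature. Each plate is given a
coordinate that increases toward the gap, $z_1=z$ and $z_2=a-z$. The surfaces
are
\begin{equation}
z_1=t\,f_1(y+y_0),\qquad z_2=t\,f_2(y),
\end{equation}
where the profiles $f_i$ are Lipschitz functions of period $d=2\pi/k_0$ and
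$y_0$ is the lateral shift. The parameter $t$ counts orders, and its physical
value is $1$. We put the planes $z_i=0$ midway between crests and troughs and
define
\begin{equation}
h_i=\max|f_i|,\qquad H=h_1+h_2,\qquad s=\max_i\,\text{ess\,sup}\,|f_i'|.
\end{equation}
We assume $H<a$, which is precisely the condition that the plates can slide
without touching. The sinusoidal corrugations of~\cite{Gears} are
\begin{equation}
f_1=h_1\sin k_0y,\qquad f_2=-h_2\sin k_0y,\qquad s=k_0\max(h_1,h_2).
\label{sine}
\end{equation}

For a massless scalar field ($\nu=1$), each plate is a Dirichlet surface, a
Neumann surface, or a potential $\lambda_i\delta(z_i-tf_i)$ with
$\lambda_i\ge0$. For the electromagnetic field ($\nu=2$), each plate is a
perfect conductor or a medium with permittivity
$\varepsilon_i(i\zeta,z_i-tf_i)$ and permeability $\mu_i(i\zeta,z_i-tf_i)$.
These functions equal $1$ above the surface, are continuous in $\zeta>0$, and
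at each $\zeta$ lie between two positive constants. This covers half-spaces,
slabs and layered coatings, including Drude and plasma metals.

Throughout, $E(t,y_0)$ and $F(t)=-\partial E/\partial y_0$ are the interaction
energy and lateral force per unit area, and $F=F(1)$.

\subsection{Casimir energy in terms of reflection matrices}

Consider one plate and drop its index. Fix an imaginary frequency
$\zeta\ne0$, a momentum $k_x$, and a Bloch momentum $k\in(0,k_0)$. Let
\begin{equation}
p_n=k+nk_0,\qquad \bar\kappa^2=\zeta^2+k_x^2,\qquad
\kappa_n=\sqrt{\bar\kappa^2+p_n^2},
\end{equation}
and let $P$ and $K$ be the diagonal matrices with entries $p_n$ and
$\kappa_n$. We write $u$ for the scalar or electric field, and $u_\parallel$
for the scalar field or the $x,y$ components of the electric field. Above the
crests,
\begin{equation}
u_\parallel=e^{ik_xx}\sum_ne^{ip_ny}\Lambda_n^{-1/2}
\Big(u_n^\text{in}e^{\kappa_nz}+u_n^\text{out}e^{-\kappa_nz}\Big).
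\label{modes}
\end{equation}
For the scalar field $\Lambda_n=\kappa_n$. For the electric field
$\Lambda_n=\kappa_n-{\bf p}_n{\bf p}_n^T/\kappa_n$ with ${\bf p}_n=(k_x,p_n)$,
a $2\times2$ matrix with the positive eigenvalues $\kappa_n$ and
$\zeta^2/\kappa_n$. The reflection matrix is defined by
$u^\text{out}=R(t)\,u^\text{in}$.

Our starting point is the multiple scattering formula for gratings separated
by a plane~\cite{LM,Rahi},
\begin{equation}
E=\frac12\int_{-\infty}^\infty\frac{d\zeta}{2\pi}
\int_{-\infty}^\infty\frac{dk_x}{2\pi}\int_0^{k_0}\frac{dk}{2\pi}\,
\Tr\ln\Big[1-e^{iPy_0}R_1e^{-iPy_0}\,e^{-Ka}R_2\,e^{-Ka}\Big],
\label{energy}
\end{equation}
where $R_1$ refers to the unshifted plate. The self-energies of the plates,
which do not affect the force, have been removed.

\subsection{Variational form of the reflection problem}

Choose a plane $z=\ell$ above the crests. The symbol $\int$ will mean
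$d^{-1}\int_0^ddy\int dz$ over the part of $z<\ell$ accessible to the field,
and $\nabla=(ik_x,\partial_y,\partial_z)$. Let ${\cal H}$ be the space of
Bloch-periodic fields in this region for which $u$ and $\nabla u$
(respectively $\nabla\times u$) are square integrable. On a Dirichlet or
conducting surface we require $u$ (respectively its tangential part) to
vanish. The field equations derive from the forms
\begin{subequations}
\begin{align}
{\cal Q}(v,u)&=\int\Big[\overline{\nabla v}\cdot\nabla u+\zeta^2\bar vu\Big]
+\frac\lambda d\int_0^ddy\,\bar vu\Big|_{z=tf},\\
{\cal Q}(v,u)&=\int\Big[\mu^{-1}\,\overline{\nabla\times v}\cdot\nabla\times u
+\zeta^2\varepsilon\,\bar v\cdot u\Big],
\end{align}
\end{subequations}
with the $\lambda$ term omitted for Dirichlet and Neumann plates.

Let $\gamma u$ be the sequence of Fourier coefficients of $u_\parallel$ on
$z=\ell$, each multiplied by $\Lambda_n^{1/2}$. Its norm $\|\gamma u\|$ is
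equivalent to the usual trace norm of $H^1$ or $H(\text{curl})$, so $\gamma$
is bounded on ${\cal H}$~\cite{Monk}. The amplitudes on the plane are
$\alpha=e^{K\ell}u^\text{in}$ and $\beta=e^{-K\ell}u^\text{out}$, and
$\gamma u=\alpha+\beta$.

If $u$ solves the field equation, integration by parts reduces
${\cal Q}(v,u)$ to a term on $z=\ell$. This term pairs $\bar v_\parallel$ with
$\partial_zu$ in the scalar case and with
$\partial_zu_\parallel-\nabla_\parallel u_z$ in the electromagnetic case. On a
wave $e^{\pm\kappa_nz}$ both expressions equal $\pm\Lambda_nu_\parallel$, the
second because $\nabla\cdot u=0$ in vacuum. Hence
${\cal Q}(v,u)=\langle\gamma v,\alpha-\beta\rangle$, and the reflection
problem is to find $u\in{\cal H}$ with
\begin{equation}
{\cal Q}(v,u)+\langle\gamma v,\gamma u\rangle=2\langle\gamma v,\alpha\rangle
\quad\text{for all }v\in{\cal H},\qquad\beta=\gamma u-\alpha.
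\label{weak}
\end{equation}
The map $\alpha\mapsto\beta$ is $r_\ell(t)=e^{-K\ell}R(t)e^{-K\ell}$.

\section{Complex corrugation amplitudes}
\label{complex}

\subsection{Flattening a plate}

Take any $\rho>0$, put $\ell=\rho h$, and define for $z\le\ell$
\begin{equation}
w(y,z)=\begin{cases}
f(y)&\text{if }|f(y)|\le(\ell-z)/\rho,\\
\text{sgn}f(y)\,(\ell-z)/\rho&\text{otherwise.}
\end{cases}
\end{equation}
This function is Lipschitz, equals $f$ for $z\le0$, and vanishes at $z=\ell$.
For real $|t|<\rho$ the map $z\mapsto z+tw(y,z)$ is bi-Lipschitz. It carries
the flat plate onto the corrugated one and fixes the plane $z=\ell$ pointwise.

We use this map as a change of variables. The scalar field is pulled back by
composition, and the electric field as a covector~\cite{Ward}. Then
${\cal H}$ becomes the space belonging to the flat plate, $\gamma$ is
unchanged, and the forms become
\begin{subequations}
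\label{Qt}
\begin{align}
{\cal Q}_t(v,u)&=\int\Big[\overline{\nabla v}\cdot{\sf A}\nabla u
+\zeta^2J\,\bar vu\Big]+\frac\lambda d\int_0^ddy\,\bar vu\Big|_{z=0},\\
{\cal Q}_t(v,u)&=\int\Big[\mu^{-1}\,\overline{\nabla\times v}\cdot
{\sf A}^{-1}\nabla\times u+\zeta^2\varepsilon\,\bar v\cdot{\sf A}u\Big].
\end{align}
\end{subequations}
Here $\varepsilon$ and $\mu$ are those of the flat plate, and
\begin{equation}
{\sf A}=\begin{pmatrix}J&0&0\\0&J&-b\\0&-b&(1+b^2)/J\end{pmatrix},
\qquad J=1+t\,\partial_zw,\qquad b=t\,\partial_yw.
\end{equation}
All dependence on $t$ now sits in ${\sf A}$ and $J$, and we may let $t$ be
complex.

\subsection{Bound on the reflection matrix}

Since ${\sf A}$ is symmetric, its Hermitian part is $\re{\sf A}$. We chose $w$
so that at almost every point the map is either a pure shear or a pure
stretch.

In the shear region $J=1$ and $b=tf'$. The $yz$ block of $\re{\sf A}$ is
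\begin{equation}
\begin{pmatrix}1&-\re b\\-\re b&1+(\re b)^2-(\im b)^2\end{pmatrix},
\end{equation}
with determinant $1-(\im b)^2$. It is positive definite if $s|\im t|<1$,
whatever the value of $\re t$. In the stretch region $b=0$, $J=1\mp t/\rho$
and ${\sf A}=\text{diag}(J,J,1/J)$. The real part is positive definite if
$|\re t|<\rho$, whatever the value of $\im t$.

Therefore, for each $t$ in the rectangle
\begin{equation}
|\re t|<\rho,\qquad s|\im t|<1,
\label{rect}
\end{equation}
${\sf A}$ is bounded, and $\re{\sf A}$ and $\re J$ have positive lower bounds.
So does $\re{\sf A}^{-1}={\sf A}^{-1}(\re{\sf A})({\sf A}^{-1})^\dagger$.
Thus ${\cal Q}_t$ is bounded and coercive on ${\cal H}$, and it is holomorphic
in $t$. By the Lax--Milgram lemma, eq.~\eqref{weak} has a unique solution
throughout the rectangle. The solution is holomorphic in $t$, because the
inverse of a holomorphic family of invertible operators is holomorphic.

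Now put $v=u$ in eq.~\eqref{weak} and take the real part. This gives
\begin{equation}
\|\alpha\|^2-\|\beta\|^2=\re{\cal Q}_t(u,u)\ge0,
\end{equation}
so $r_\ell(t)$ is a contraction. For real $t$ the elements of
$e^{K\ell}r_\ell e^{K\ell}$ are the physical reflection amplitudes, which do
not depend on $\ell$. By the identity theorem, the continuations obtained from
different $\rho$ agree. We conclude that \emph{the elements of $R_i(t)$ are
holomorphic in the strip $s|\im t|<1$, and there}
\begin{equation}
\big\|e^{-K\ell}R_i(t)\,e^{-K\ell}\big\|\le1
\qquad\text{for every }\ell>h_i|\re t|.
\label{passive}
\end{equation}
Appendix~\ref{sharp} shows that the strip cannot be widened in general.

\subsection{Bounds on the energy and the lateral force}

Let the shift also be complex, with $\eta=|\im y_0|$. Choose
$\ell_i>h_i|\re t|$, put $g=a-\ell_1-\ell_2$, and suppose $\eta<g$. By
cyclicity of the trace, the matrix in eq.~\eqref{energy} may be replaced by
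$1-M$, where
\begin{equation}
M=r_{1,\ell_1}U_-\,r_{2,\ell_2}U_+,\qquad U_\pm=e^{-Kg\pm iPy_0}.
\end{equation}
Since $|p_n|<\kappa_n$, the diagonal matrices $U_\pm$ are of trace class and
have norm less than one. Hence $\Tr\ln(1-M)=-\sum_{j\ge1}\Tr M^j/j$.
H\"older's inequality for the Schatten norms
$\|X\|_p=(\Tr|X|^p)^{1/p}$~\cite{Simon} and eq.~\eqref{passive} give
\begin{equation}
|\Tr M^j|\le\|U_+\|_{2j}^j\|U_-\|_{2j}^j
\le\tfrac12\Tr\big(|U_+|^{2j}+|U_-|^{2j}\big)
=\nu\sum_ne^{-2j\kappa_ng}\cosh(2jp_n\eta).
\label{holder}
\end{equation}
The sum over $n$ and the three integrals in eq.~\eqref{energy} combine into an
integral over all ${\bm\kappa}=(\zeta,k_x,p)$, and
\begin{equation}
\frac12\sum_{j=1}^\infty\frac1j\int\frac{d^3\kappa}{(2\pi)^3}\,
e^{-2j\kappa g}\cosh(2jp\eta)
=\frac{g}{16\pi^2(g^2-\eta^2)^2}\sum_{j=1}^\infty\frac1{j^4}.
\end{equation}
Each $\Tr M^j$ is holomorphic in $t$ and $y_0$, and eq.~\eqref{holder}
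supplies a locally uniform integrable majorant. So $E$ is holomorphic. Letting
$\ell_i$ decrease to $h_i|\re t|$, we obtain our central estimate.
\emph{The energy is holomorphic for $s|\im t|<1$ and $\eta<g$, and}
\begin{equation}
|E(t,y_0)|\le\frac{\nu\pi^2}{1440}\,\frac{g}{(g^2-\eta^2)^2},
\qquad g=a-H|\re t|.
\label{Ebound}
\end{equation}
The constant cannot be lowered, since ideal plates with constant profiles
$f_i=h_i$ give equality for $t>0$ and $\eta=0$.

To bound the force at real $y_0$ we use Cauchy's formula in periodic form,
\begin{equation}
\frac{\partial E}{\partial y_0}=\frac1{2\pi i}\oint dy\,
\frac{(k_0/2)^2\,E(t,y)}{\sin^2[k_0(y-y_0)/2]}.
\end{equation}
The contour is a rectangle of width $d$ and height $2\eta$ centered at $y_0$.
The vertical sides cancel. On each horizontal side the modulus of the kernel
integrates to
$\frac12k_0^2\int_0^ddx/(\cosh k_0\eta-\cos k_0x)=\pi k_0/\sinh k_0\eta$.
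Therefore
\begin{equation}
|F(t)|\le\Phi\big(a-H|\re t|\big),\qquad
\Phi(g)=\frac{\nu\pi^2}{1440}\,\min_{0<\eta<g}
\frac{k_0\,g}{(g^2-\eta^2)^2\sinh k_0\eta}.
\label{Fbound}
\end{equation}
The function $\Phi$ is decreasing. Taking $\eta=g/\sqrt5$ and using
$\sinh x\ge x$, we find
\begin{equation}
\Phi(g)\le\frac{25\sqrt5}{48}\,\frac{\nu\pi^2}{480\,g^4}
<1.17\,\frac{\nu\pi^2}{480\,g^4}.
\label{Phi}
\end{equation}
For $k_0g\gg1$, the choice $\eta=g-2/k_0$ gives the stronger estimate
$\Phi=O(k_0^3e^{-k_0g}/g)$.

\section{Convergence of the perturbation series}
\label{convergence}

Write $F(t)=\sum_nF^{(n)}t^n$. The term $F^{(n)}$ is the contribution of order
$n$ in the amplitudes. The leading and next-to-leading terms of~\cite{Gears}
are $F^{(2)}$ and $F^{(4)}$.

\subsection{Slopes below unity}

Let $1<\rho<a/H$ and $\rho s\le1$. On the disk $|t|<\rho$ the force is
holomorphic and bounded by $\Phi(a-\rho H)$. Parseval's identity gives
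$\sum_n|F^{(n)}|^2\rho^{2n}\le\Phi(a-\rho H)^2$, and the Cauchy--Schwarz
inequality then gives
\begin{equation}
\Big|F-\sum_{n\le N}F^{(n)}\Big|\le\Phi(a-\rho H)\,
\frac{\rho^{-N-1}}{\sqrt{1-\rho^{-2}}}.
\label{err1}
\end{equation}
Thus \emph{the perturbation series converges to the exact force whenever
$s<1$ and $H<a$.}

For sinusoidal corrugations the odd orders vanish, because a translation by
$d/2$ reverses the sign of $t$~\cite{Gears}. For even $N$ the same argument
then yields
\begin{equation}
\Big|F-\sum_{n\le N}F^{(n)}\Big|\le\Phi(a-\rho H)\,
\frac{\rho^{-N-2}}{\sqrt{1-\rho^{-4}}}.
\label{err2}
\end{equation}
The case $N=4$ bounds the error of the next-to-leading-order result
of~\cite{Gears} at every coupling, including the Dirichlet limit.

\subsection{Arbitrary slopes}

The slope restricts only the imaginary part of $t$. We therefore map the strip
onto the unit disk,
\begin{equation}
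v=\tanh\frac{\pi st}{4},\qquad t=\frac4{\pi s}\,\artanh v.
\end{equation}
For $|v|<1$ we have $|\im\artanh v|<\pi/4$ and
$|\re\artanh v|\le\artanh|v|$. The disk $|v|<\tanh(\pi s\rho/4)$ is thus
mapped into the rectangle~\eqref{rect}. For any $1<\rho<a/H$, the force is
holomorphic in $v$ on this disk and bounded by $\Phi(a-\rho H)$. The physical
point $v_1=\tanh(\pi s/4)$ lies inside, at the fraction $\chi$ of the radius
given in eq.~\eqref{main}.

The Taylor polynomial of degree $N$ in $v$, evaluated at $v_1$, is
\begin{equation}
F_N=\sum_{n\le N}\omega_{n,N}F^{(n)},\qquad
\omega_{n,N}=\Big(\frac4{\pi s}\Big)^n\Big[(\artanh v)^n\Big]_N\Big|_{v=v_1},
\label{FN}
\end{equation}
where $[\,\cdot\,]_N$ denotes truncation after $v^N$. The weights lie in
$(0,1]$ and tend to one as $N\to\infty$ at fixed $n$. For example, for
sinusoidal corrugations
\begin{equation}
F_4=\Big(\frac{4v_1}{\pi s}\Big)^2\Big(1+\frac23v_1^2\Big)F^{(2)}
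+\Big(\frac{4v_1}{\pi s}\Big)^4F^{(4)}.
\end{equation}
Repeating the argument for eq.~\eqref{err1} in the variable $v$, we obtain
\begin{equation}
|F-F_N|\le\Phi(a-\rho H)\,\frac{\chi^{N+1}}{\sqrt{1-\chi^2}}.
\label{err3}
\end{equation}
With eq.~\eqref{Phi} this proves eq.~\eqref{main}. Hence \emph{$F_N$ converges
geometrically to the exact force for every finite slope and every $H<a$.}

\section{Contribution of arbitrary order}
\label{orders}

The majorant in eq.~\eqref{holder} allows us to expand under the integral in
eq.~\eqref{energy}. For any of our plates, the Taylor coefficients of $R$
follow by expanding eqs.~\eqref{weak} and~\eqref{Qt} in $t$, which requires
only the solution for the flat plate at each step. We now make them explicit
for scalar plates and perfect conductors whose profiles are trigonometric
polynomials.

\subsection{Recursion for the coefficients}

Let $[\phi]_n=d^{-1}\int_0^ddy\,e^{-ink_0y}\phi(y)$, and define
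\begin{equation}
(W_\pm)_{mn}=\big[e^{\pm t\kappa_mf}\big]_{m-n},\qquad
(V_\pm)_{mn}=c_{mn}(W_\pm)_{mn},\qquad
c_{mn}=\frac{\bar\kappa^2+p_mp_n}{\kappa_m\kappa_n}.
\label{WV}
\end{equation}
Appendix~\ref{green} shows that, as power series in $t$,
\begin{subequations}
\label{R}
\begin{align}
K^{1/2}R_DK^{-1/2}&=-W_+W_-^{-1},\qquad\qquad
K^{1/2}R_NK^{-1/2}=V_+V_-^{-1},\\
K^{1/2}R_\lambda K^{-1/2}&=-W_+\Big[1+\lambda^{-1}
\big(W_+^{-1}V_++W_-^{-1}V_-\big)K\Big]^{-1}W_-^{-1},
\end{align}
\end{subequations}
for Dirichlet, Neumann and $\delta$-function plates. Together with
eq.~\eqref{energy}, these give every order at every coupling.

For two Dirichlet or two Neumann plates we can go further. This also covers
perfect conductors, whose energy for uniaxial corrugations is the sum of the
Dirichlet and Neumann energies~\cite{Emig}. We treat both cases at once by
setting $c_{mn}=1$ for Dirichlet plates, and we absorb the shift into $f_1$.
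With $U=e^{-Ka}$ and $\Pi_i=UV_{i+}V_{i-}^{-1}$, the trace in
eq.~\eqref{energy} is $\Tr\ln(1-\Pi_1\Pi_2)$. Direct multiplication shows that
\begin{equation}
\begin{pmatrix}1&U\\U&1\end{pmatrix}^{-1}
\begin{pmatrix}1&\Pi_2\\\Pi_1&1\end{pmatrix}
=\begin{pmatrix}1&T_2\\T_1&1\end{pmatrix}
\begin{pmatrix}\Omega_1&0\\0&\Omega_2\end{pmatrix},
\label{block}
\end{equation}
where $\Omega_i=(1-U^2)^{-1}(1-U\Pi_i)$ and $T_i=S_iD_i^{-1}$, with
\begin{equation}
(S_i)_{mn}=c_{mn}\frac{[\sinh\kappa_mtf_i]_{m-n}}{\sinh\kappa_ma},\qquad
(D_i)_{mn}=c_{mn}\frac{[\sinh\kappa_m(a-tf_i)]_{m-n}}{\sinh\kappa_ma}.
\label{SD}
\end{equation}

We take $\Tr\ln$ of eq.~\eqref{block} order by order. This is legitimate
because all Taylor coefficients are banded matrices whose entries grow at most
polynomially, and every trace contains a factor $U$. The terms
$\Tr\ln\Omega_i$ involve only one profile and do not depend on $y_0$. The
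force therefore comes entirely from
\begin{equation}
E_{12}=\frac1{8\pi^2}\int_0^\infty\bar\kappa\,d\bar\kappa
\int_{-\infty}^\infty dk\,\big[\ln(1-T_1T_2)\big]_{00}.
\label{E12}
\end{equation}

Let $G$ and $q$ be diagonal, with $G_n=\kappa_n/\sinh\kappa_na$ and
$q_n=\kappa_n\coth\kappa_na$, and let $(\Gamma_j)_{mn}=c_{mn}[f^j]_{m-n}$.
Writing $T=G\sum_{n\ge1}t^nY^{(n)}$ and expanding $TD=S$, we find
\begin{equation}
Y^{(n)}=\frac{1-(-1)^n}2\,\frac{K^{n-1}\Gamma_n}{n!}
+\sum_{j=1}^{n-1}Y^{(n-j)}\frac{C_j\Gamma_j}{j!},\qquad
C_j=\begin{cases}qK^{j-1},&j\text{ odd},\\-K^j,&j\text{ even}.\end{cases}
\label{rec}
\end{equation}
Every order is thus a double integral of a finite sum of elementary functions,
which are bounded at small momenta and decay exponentially at large momenta.

\subsection{Sinusoidal corrugations: Electromagnetic next-to-leading order}

The first three terms of eq.~\eqref{rec} are
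\begin{equation}
Y^{(1)}=\Gamma_1,\qquad Y^{(2)}=\Gamma_1q\Gamma_1,\qquad
Y^{(3)}=\Gamma_1q\Gamma_1q\Gamma_1-\tfrac12\Gamma_1K^2\Gamma_2
+\tfrac16K^2\Gamma_3.
\end{equation}
For $f=h\cos k_0y$ the elements we need are
\begin{equation}
Y^{(1)}_{01}=\frac h2\,c_{01},\qquad
Y^{(2)}_{-1,1}=\frac{h^2}4\,c_{-1,0}\,q_0\,c_{01},\qquad
Y^{(3)}_{01}=\frac{h^3}8\,Z.
\end{equation}
The first term of $Y^{(3)}$ contributes three paths from $0$ to $1$. The other
two terms contribute
$\frac12[c_{01}(\kappa_0^2-2\kappa_1^2)-c_{-1,0}c_{-1,1}\kappa_{-1}^2]$ to
$Z$. We simplify this using ${\bm\kappa}_{-1}=2{\bm\kappa}_0-{\bm\kappa}_1$
and $|{\bm\kappa}_1-{\bm\kappa}_0|=k_0$, where
${\bm\kappa}_n=(\zeta,k_x,p_n)$. For both boundary conditions the result is
\begin{equation}
Z=c_{01}\big(c_{-1,0}^2q_{-1}q_0+c_{01}^2q_0q_1+c_{12}^2q_1q_2\big)
-\tfrac12c_{01}\big(\kappa_0^2+\kappa_1^2+2k_0^2\big)
+\kappa_0\kappa_1\big(1-c_{01}^2\big).
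\label{Z}
\end{equation}
It is symmetric under $0\leftrightarrow1$, $-1\leftrightarrow2$, so that
$Y^{(3)}_{10}=Y^{(3)}_{01}$, as reciprocity requires.

After a common translation, the profiles in eq.~\eqref{sine} become
$h_1\cos(k_0y+\theta)$ and $h_2\cos k_0y$, with $\theta=k_0y_0+\pi$. The
element $(T_1)_{mn}$ then carries the phase $e^{i(m-n)\theta}$. Through fourth
order, $-T_1T_2$ contributes to the first and second harmonics in $\theta$,
and $-\frac12(T_1T_2)^2$ to the second. Omitting terms independent of $y_0$,
\begin{align}
E_{12}=\frac1{16\pi^2}\int_0^\infty\bar\kappa\,d\bar\kappa
\int_{-\infty}^\infty dk\,\bigg\{&\cos(k_0y_0)\,h_1h_2\,G_0G_1
\Big[c_{01}^2+\frac{h_1^2+h_2^2}4\,c_{01}Z\Big]\nonumber\\
&-\cos(2k_0y_0)\,\frac{h_1^2h_2^2}8
\Big[G_0^2G_1^2c_{01}^4+2G_{-1}G_1q_0^2\,c_{-1,0}^2c_{01}^2\Big]\bigg\}.
\end{align}
In the normalization of~\cite{Gears}, with
$|F_\text{Cas}|=\nu\pi^2/480a^4$, the force is
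\begin{equation}
F^{(2)}+F^{(4)}=2k_0a\sin(k_0y_0)\,|F_\text{Cas}|\,\frac{h_1h_2}{a^2}
\bigg\{A^{(1,1)}+\frac{15}4\bigg[\frac{h_1^2+h_2^2}{a^2}A^{(3,1)}
-2\cos(k_0y_0)\frac{h_1h_2}{a^2}A^{(2,2)}\bigg]\bigg\},
\label{NLO}
\end{equation}
where
\begin{subequations}
\label{A}
\begin{align}
A^{(1,1)}&=\frac{15a^5}{\pi^4}\int_0^\infty\bar\kappa\,d\bar\kappa
\int_{-\infty}^\infty dk\;G_0G_1c_{01}^2,\\
A^{(3,1)}&=\frac{a^7}{\pi^4}\int_0^\infty\bar\kappa\,d\bar\kappa
\int_{-\infty}^\infty dk\;G_0G_1c_{01}Z,\\
A^{(2,2)}&=\frac{a^7}{\pi^4}\int_0^\infty\bar\kappa\,d\bar\kappa
\int_{-\infty}^\infty dk\,
\Big[G_0^2G_1^2c_{01}^4+2G_{-1}G_1q_0^2\,c_{-1,0}^2c_{01}^2\Big].
\end{align}
\end{subequations}
For perfect conductors $\nu=2$, and each $A$ is the mean of its Dirichlet
value ($c_{mn}=1$) and its Neumann value [$c_{mn}$ from eq.~\eqref{WV}]. This
is the electromagnetic next-to-leading order left open
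in~\cite{Gears,Prelude}.

Two checks are available. With $c_{mn}=1$, eqs.~\eqref{A} reduce to the three
Dirichlet functions of~\cite{Gears}, after using the reflection
$k\to-k-k_0$ and $\kappa_{-1}^2+\kappa_1^2=2\kappa_0^2+2k_0^2$. The
electromagnetic $A^{(1,1)}$ agrees with eq.~(19) of~\cite{Prelude}.

\subsection{Sinusoidal corrugations: Weak coupling limit}
\label{weakcoupling}

To order $\lambda_1\lambda_2$ the energy is~\cite{Gears}
\begin{equation}
E_W=-\frac{\lambda_1\lambda_2}{32\pi^3}\,\frac1d\int_0^ddy
\int_{-\infty}^\infty\frac{dy'}{(y-y')^2+\Delta^2},\qquad
\Delta=a-h_1\cos(k_0y+\theta)-h_2\cos k_0y'.
\end{equation}
We insert
\begin{equation}
\frac1{(y-y')^2+\Delta^2}=\frac12\int_{-\infty}^\infty dk\,e^{ik(y-y')}
\int_{|k|}^\infty dp\,e^{-p\Delta}
\end{equation}
and $e^{x\cos\phi}=\sum_mI_m(x)e^{im\phi}$. The $y$ and $y'$ integrals set $k$
equal to a multiple of $k_0$, leaving
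\begin{equation}
E_W=-\frac{\lambda_1\lambda_2}{32\pi^2}\sum_{m=-\infty}^\infty
(-1)^m\cos(mk_0y_0)\int_{|m|k_0}^\infty dp\,e^{-pa}I_m(ph_1)I_m(ph_2).
\label{bessel}
\end{equation}
For $m\ge0$, expanding the Bessel functions turns the integral into
\begin{equation}
\frac1a\sum_{j,l\ge0}\frac{n!}{j!\,(j+m)!\;l!\,(l+m)!}
\Big(\frac{h_1}{2a}\Big)^{2j+m}\Big(\frac{h_2}{2a}\Big)^{2l+m}
e^{-mk_0a}\,e_n(mk_0a),
\label{closed}
\end{equation}
where $n=2(j+l+m)$ and $e_n(x)=\sum_{i\le n}x^i/i!$. This is the term of every
order in closed form. The terms with $n=2,4$ reproduce the results
of~\cite{Gears}.

Because $0<e^{-x}e_n(x)\le1$, the series for $E_W$ is majorized by its value
at $k_0=0$, which involves
$\int_0^\infty dp\,e^{-pa}I_0(pH)=(a^2-H^2)^{-1/2}$. It therefore converges
for $H<a$ with no condition on the slope. Conversely,
$I_m(x)\sim e^x/\sqrt{2\pi x}$ shows that the positive series~\eqref{closed}
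diverges for $H\ge a$. The radius of convergence in $t$ of each harmonic is
exactly $a/H$.

\section{Proximity force approximation}

The uniformity of our bounds allows us to derive the PFA at finite amplitude.
Consider two Dirichlet, two Neumann or two conducting plates with the
profiles~\eqref{sine}. Let $k_0\to0$ at fixed $k_0y_0$ and fixed $h_i$, with
$H<a$.

At each order, the integrand of eq.~\eqref{E12} is bounded by a polynomial in
$\kappa_0$ times $e^{-\kappa_0a}$, uniformly for $k_0a\le1$. We may therefore
take the limit under the integral. Then $\kappa_n\to\kappa\equiv\kappa_0$ and
$c_{mn}\to1$, and the matrices in eq.~\eqref{SD} become multiplication by
functions of the phase $k_0y$. The $00$ element becomes the average over a
period, and
\begin{equation}
1-T_1T_2\to\frac{\sinh\kappa a\,\sinh\kappa(a-tf_1-tf_2)}
{\sinh\kappa(a-tf_1)\,\sinh\kappa(a-tf_2)}.
\end{equation}
Apart from terms involving at most one profile, the logarithm is
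$\ln[1-e^{-2\kappa(a-tf_1-tf_2)}]$. Its momentum integral in eq.~\eqref{E12}
is $-\pi^2/[1440(a-tf_1-tf_2)^3]$. So the PFA holds order by order.

It remains to exchange the limit with the sum over orders. Fix $1<\rho<a/H$.
Once $\rho s\le1$, eq.~\eqref{Ebound} bounds the energy of order $n$ by
$(\nu\pi^2/1440)(a-\rho H)^{-3}\rho^{-n}$. That energy is a trigonometric
polynomial in $k_0y_0$ of degree at most $n$. By Bernstein's inequality,
$|F^{(n)}|/k_0$ is at most $n$ times the same bound. This majorant is summable
and independent of $k_0$, so the exchange is justified. Averaging over a
period and differentiating, we obtain
\begin{equation}
\lim_{k_0\to0}\frac F{k_0}=\frac{\nu\pi^2}{960}\,h_1h_2\sin(k_0y_0)\,
\frac{4a^2+r^2}{(a^2-r^2)^{7/2}},\qquad
r^2=h_1^2+h_2^2-2h_1h_2\cos k_0y_0.
\label{PFA}
\end{equation}
This is the PFA expression, which was checked against perturbation theory
through fourth order in~\cite{Gears}. It is the exact limit for all $H<a$.

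\section{Analysis and discussion}

The lateral force between plates that can slide is determined completely by
its perturbative coefficients. Neither $k_0h\ll1$ nor $h\ll a$ is needed. At
$t=1$, eqs.~\eqref{Fbound} and~\eqref{Phi} also give a nonperturbative limit.
For any shape and material of the kind considered, the lateral force per unit
area is less than $1.17$ times the Casimir pressure between ideal planes at
the distance $a-H$.

To illustrate the error bound, take $h_1=h_2=60$~nm, $d=1.1~\mu$m and
$a=0.6~\mu$m. Then $s\approx0.34$ and $H/a=0.2$, and we may choose $\rho=2.5$.
Equations~\eqref{Phi} and~\eqref{err2} give, for even $N$ and any material,
\begin{equation}
\Big|F-\sum_{n\le N}F^{(n)}\Big|<19\,(0.4)^{N+2}\,|F_\text{Cas}|.
\end{equation}
The right side is about $8\times10^{-2}$, $3\times10^{-4}$ and $10^{-6}$ times
$|F_\text{Cas}|$ for $N=4$, $10$ and $16$. For ideal plates the leading term
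has amplitude $0.069\,A^{(1,1)}|F_\text{Cas}|$. At these parameters, then, the
bound does not certify the next-to-leading order alone. It does tell us in
advance how many steps of the recursion~\eqref{rec} suffice for a prescribed
accuracy.

The condition $H<a$ cannot be relaxed in general, as
section~\ref{weakcoupling} and eq.~\eqref{PFA} show. The strip in
eq.~\eqref{passive} is also optimal for the class of Lipschitz profiles. We
have not shown that the unweighted series actually diverges for sinusoidal
plates with $k_0h>1$. The weighted series converges in any case, although
slowly for steep profiles, since $1-\chi$ is exponentially small for large
$s$. Vertical walls, interlocking teeth and spatially dispersive materials lie
outside our assumptions.

\appendix

\section{Reflection matrices from Green's identity}
\label{green}

We use the null-field method of Waterman~\cite{Waterman}, which does not
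assume that eq.~\eqref{modes} holds inside the grooves. Let $t$ be real and
${\cal D}=\partial_z-tf'\partial_y$. Let $\varphi$ and $\sigma$ be the vectors
of Fourier coefficients of $u$ and ${\cal D}u$ on the upper side of the
surface.

For $\psi_\pm=e^{-ik_xx-ip_my\pm\kappa_mz}$, Green's identity says that the
period average of $\psi_\pm{\cal D}u-u{\cal D}\psi_\pm$ on the surface equals
that of $\psi_\pm\partial_zu-u\partial_z\psi_\pm$ on $z=\ell$. By
eq.~\eqref{modes}, the latter is $-2\kappa_m^{1/2}u_m^\text{out}$ for $\psi_+$
and $2\kappa_m^{1/2}u_m^\text{in}$ for $\psi_-$. On the surface
${\cal D}\psi_\pm=(\pm\kappa_m+ip_mtf')\psi_\pm$, and an integration by parts
gives
\begin{equation}
\Big[(\pm\kappa_m+ip_mtf')\,e^{\pm t\kappa_mf}\Big]_{m-n}
=\pm\frac{\kappa_m^2+p_m(p_n-p_m)}{\kappa_m}(W_\pm)_{mn}=\pm(V_\pm K)_{mn}.
\end{equation}
Hence
\begin{equation}
W_+\sigma-V_+K\varphi=-2K^{1/2}u^\text{out},\qquad
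W_-\sigma+V_-K\varphi=2K^{1/2}u^\text{in}.
\label{null}
\end{equation}

By section~\ref{complex}, the boundary values $\varphi\in H^{1/2}$ and
$\sigma\in H^{-1/2}$ are analytic near $t=0$. The test functions are smooth in
$y$ and entire in $t$. So eq.~\eqref{null} holds for the Taylor coefficients.
The coefficients of $W_\pm$ and $V_\pm$ are banded and start with the unit
matrix, so these series can be inverted using finite sums only. Setting
$\varphi=0$ gives $R_D$, and setting $\sigma=0$ gives $R_N$.

For a $\delta$-function plate, ${\cal D}u$ on the lower side has coefficients
$\sigma-\lambda\varphi$. The field below the plate decays as $z\to-\infty$, so
Green's identity with $\psi_+$ gives
$W_+(\sigma-\lambda\varphi)=V_+K\varphi$. Equation~\eqref{null} becomes
\begin{equation}
\lambda W_+\varphi=-2K^{1/2}u^\text{out},\qquad
W_-\Big[\lambda+\big(W_+^{-1}V_++W_-^{-1}V_-\big)K\Big]\varphi
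=2K^{1/2}u^\text{in}.
\end{equation}
Eliminating $\varphi$ gives $R_\lambda$.

\section{Width of the strip}
\label{sharp}

Take a Dirichlet plate with a symmetric triangular profile of slope $s$ and
amplitude $h$. Let $t>0$, $k=0$ and $\bar\kappa\to0$. The Dirichlet condition
keeps eq.~\eqref{weak} uniformly coercive in this limit. For a wave incident
in the mode $n=0$, the field $u/(2\bar\kappa^{1/2}\alpha_0)$ therefore tends
to the harmonic function that vanishes on the surface and behaves as $z-z_*$
far above it. It follows that
\begin{equation}
R_{00}=-1-2\bar\kappa\,z_*(t)+o(\bar\kappa).
\end{equation}

The height $z_*$ is found by conformal mapping, as in the theory of
riblets~\cite{Bechert}. The Schwarz--Christoffel map
$k_0\,d(y+iz)/d\xi=[(1-e^{i\xi})/(1+e^{i\xi})]^\tau$, with
$\tau=(2/\pi)\arctan st$, takes $\im\xi>0$ onto the region above the surface.
The harmonic function is $\im\xi/k_0$. Integrating vertically from the crest
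at $\xi=0$ gives
\begin{equation}
z_*=th-\frac1{k_0}\int_0^\infty dx\,\Big(1-\tanh^\tau\frac x2\Big)
=th-\frac1{k_0}\bigg[\psi\Big(\frac12+\frac{\arctan st}\pi\Big)
-\psi\Big(\frac12\Big)\bigg],
\end{equation}
where $\psi$ is the digamma function. This expression is holomorphic for
$s|\im t|<1$ and unbounded as $t\to\pm i/s$.

Suppose that $R$ were holomorphic and obeyed eq.~\eqref{passive} in a wider
strip, for all momenta. Then $|R_{00}|\le e^{2\bar\kappa h|\re t|}$ there. The
functions $-(1+R_{00})/2\bar\kappa$ would have real parts locally bounded from
above as $\bar\kappa\to0$, and they converge for $t>0$. By the theorems of
Montel and Vitali, their limit $z_*$ would be holomorphic at $t=\pm i/s$. This
is a contradiction.

\begin{thebibliography}{99}
\bibitem{Golestanian} R. Golestanian and M. Kardar,
Phys. Rev. Lett. {\bf 78}, 3421 (1997).
\bibitem{Emig} T. Emig, A. Hanke, R. Golestanian, and M. Kardar,
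Phys. Rev. A {\bf 67}, 022114 (2003).
\bibitem{Chen} F. Chen, U. Mohideen, G. L. Klimchitskaya, and
V. M. Mostepanenko, Phys. Rev. A {\bf 66}, 032113 (2002).
\bibitem{Gears} I. Cavero-Pel\'aez, K. A. Milton, P. Parashar, and
K. V. Shajesh, Phys. Rev. D {\bf 78}, 065018 (2008), arXiv:0805.2776.
\bibitem{Rodrigues} R. B. Rodrigues, P. A. Maia Neto, A. Lambrecht, and
S. Reynaud, Phys. Rev. Lett. {\bf 96}, 100402 (2006).
\bibitem{Comment} F. Chen, U. Mohideen, G. L. Klimchitskaya, and
V. M. Mostepanenko, Phys. Rev. Lett. {\bf 98}, 068901 (2007).
\bibitem{Prelude} P. Parashar, K. A. Milton, I. Cavero-Pel\'aez, and
K. V. Shajesh, arXiv:1001.4105.
\bibitem{Fosco4} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli,
arXiv:1209.1000.
\bibitem{DE} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli,
arXiv:1109.2123.
\bibitem{DE26} C. D. Fosco and F. D. Mazzitelli, arXiv:2611.19953.
\bibitem{Buscher} R. B\"uscher and T. Emig, arXiv:cond-mat/0401451.
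\bibitem{LM} A. Lambrecht and V. N. Marachevsky,
Phys. Rev. Lett. {\bf 101}, 160403 (2008), arXiv:0806.3142.
\bibitem{Wagner} J. Wagner and R. Zandi, arXiv:1404.2568.
\bibitem{Chiu} H.-C. Chiu, G. L. Klimchitskaya, V. N. Marachevsky,
V. M. Mostepanenko, and U. Mohideen, arXiv:1002.3936.
\bibitem{LJR} A. Lambrecht, M.-T. Jaekel, and S. Reynaud,
Phys. Lett. A {\bf 225}, 188 (1997), arXiv:quant-ph/9801055.
\bibitem{Henkel} C. Henkel and K. Joulain, arXiv:quant-ph/0407153.
\bibitem{BR1} O. P. Bruno and F. Reitich,
Proc. R. Soc. Edinburgh A {\bf 122}, 317 (1992).
\bibitem{BR2} O. P. Bruno and F. Reitich,
J. Opt. Soc. Am. A {\bf 10}, 1168 (1993).
\bibitem{Chandezon} J. Chandezon, D. Maystre, and G. Raoult,
J. Opt. (Paris) {\bf 11}, 235 (1980).
\bibitem{NR} D. P. Nicholls and F. Reitich,
Proc. R. Soc. Edinburgh A {\bf 131}, 1411 (2001).
\bibitem{CMM} R. R. Coifman, A. McIntosh, and Y. Meyer,
Ann. Math. {\bf 116}, 361 (1982).
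\bibitem{Rahi} S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, and M. Kardar,
Phys. Rev. D {\bf 80}, 085021 (2009).
\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}
(Oxford University Press, 2003), Chap.~3.
\bibitem{Ward} A. J. Ward and J. B. Pendry,
J. Mod. Opt. {\bf 43}, 773 (1996).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.
(American Mathematical Society, 2005), Chap.~2.
\bibitem{Waterman} P. C. Waterman, J. Acoust. Soc. Am. {\bf 57}, 791 (1975).
\bibitem{Bechert} D. W. Bechert and M. Bartenwerfer,
J. Fluid Mech. {\bf 206}, 105 (1989).
\end{thebibliography}

\end{document}
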